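\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\bkk}{{\bar{\mathsf{k}}}}
\newcommand{\ks}{{\mathsf{k}^{\mathrm{s}}}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\OGr}{OGr}
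\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\red}{red}

\renewcommand\labelenumi{\rm (\roman{enumi})}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rationality of Fano threefolds over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rationality and unirationality criteria of Kuznetsov and Prokhorov for Fano threefolds of geometric Picard rank~1 hold over every field, perfect or not, of any characteristic. In particular, all prime Fano threefolds of genus 7, 9, 10, and~12 over a finite field are rational.
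\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main result}

Let $\kk$ be a field with algebraic closure~$\bkk$, and let $X$ be a smooth Fano threefold over~$\kk$ such that $\Pic(X_\bkk)$ is generated by an ample class~$H$. We consider the following eight types:
\begin{itemize}
\item the projective space $\PP^3$ and the quadric $Q^3$;
\item the del Pezzo threefolds $V_4$ and $V_5$, for which $-K_X = 2H$ and $H^3 = 4$ or~$5$;
\item the prime Fano threefolds $X_{2g-2}$ of genus $g \in \{7,9,10,12\}$, for which $-K_X = H$ and $H^3 = 2g-2$.
\end{itemize}
Kuznetsov and Prokhorov~\cite[Theorem~1.1]{KP} determined when such a threefold is rational or unirational over a field of characteristic zero. We remove the assumption on the field. Below, $\rF_d(X)$ is the Hilbert scheme of subschemes of~$X$ with Hilbert polynomial $dt+1$ with respect to~$H$.

\begin{theorem}
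\label{theorem:main}
Let $\kk$ be an arbitrary field.
\begin{enumerate}
\item Every threefold of type $V_5$ over $\kk$ is $\kk$-rational.
\item A threefold $X$ of type $\PP^3$, $Q^3$, $X_{12}$, or $X_{22}$ is $\kk$-rational if and only if it has a $\kk$-point.
\item For a threefold $X$ of type $V_4$, $X_{16}$, or $X_{18}$, the existence of a $\kk$-point, $\kk$-unirationality, and separable $\kk$-unirationality are equivalent. Such a threefold is $\kk$-rational if and only if
\begin{enumerate}
\item $X(\kk) \ne \varnothing$ and $\rF_1(X)(\kk) \ne \varnothing$, for type $V_4$;
\item $\rF_3(X)(\kk) \ne \varnothing$, for type $X_{16}$;
\item $X(\kk) \ne \varnothing$ and $\rF_2(X)(\kk) \ne \varnothing$, for type $X_{18}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Over finite fields all these conditions turn out to be satisfied.

\begin{theorem}
\label{theorem:finite}
A Fano threefold of any of the eight types over a finite field $\kk$ is $\kk$-rational.
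\end{theorem}

In characteristic zero Theorem~\ref{theorem:main} is the result of~\cite{KP}, and we use it; see also the work of Hassett and Tschinkel~\cite{HT} on~$X_{18}$. Over an arbitrary field the cases of $\PP^3$ and $Q^3$ are classical, the case of $V_4$ is due to Benoist and Wittenberg~\cite{BW23}, and for $V_5$ the argument of~\cite{KP} applies when $\kk$ is infinite. The new content is the case of the four prime families in positive characteristic. We make no claim about the remaining families of Picard rank one.

We rely on recent results on Fano threefolds over algebraically closed fields of positive characteristic: their liftability, proved by Kawakami and Tanaka~\cite{KawT}, and Mukai's description, established by Tanaka~\cite{T4} and by Kanemitsu and Tanaka~\cite{KanT}. They are stated in Theorem~\ref{theorem:input}.

\subsection{Rationality constructions}

The constructions of~\cite{KP} use Sarkisov links and, for a point in special position, the minimal model program for pairs. They depend on generic smoothness, on Kawamata--Viehweg vanishing, and on the fact that Galois-invariant subvarieties are defined over~$\kk$. None of these is available over a general field. We use a single Sarkisov link, with center at a line, and only over~$\bkk$ (Section~\ref{section:line}). Otherwise we work with the equations of the Mukai models, which we descend to~$\kk$ in Section~\ref{section:preliminaries}. For infinite~$\kk$ the constructions are given in Section~\ref{section:constructions}.

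For $g = 7$ and $g = 12$ we obtain a birational parameterization from an \emph{arbitrary} $\kk$-point, with no case distinction according to the lines through it.

For $g = 9$ a cubic curve makes the equations of $X$ linear along the fibers of a suitable fibration. For unirationality we follow~\cite[Proposition~6.4]{KP} and move a hyperplane section with a triple point. One kind of point in characteristic~2 escapes this argument. In that case we find a better point by solving the equations of~$X$ with the help of a Frobenius-linear operator.

For $g = 10$ a point gives a pencil of cubic surfaces whose cubic part is a norm form. Their rationality can be established by hand, even when the cubic algebra is inseparable. In characteristic~3 a Chern class computation ensures that the resulting unirational parameterization is separable.

For general centers in characteristic zero these maps are modeled on the classical links of~\cite{Tak,IP}. The use of the ambient Mukai variety to study them over non-closed fields goes back to~\cite{KP20}.

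\subsection{Obstructions to rationality}

In Section~\ref{section:obstructions} we prove that the conditions for $X_{16}$ and $X_{18}$ are necessary. As in~\cite{KP}, the obstruction comes from torsors over the intermediate Jacobian, constructed over any field in~\cite{BW23}. Instead of describing the Hilbert schemes in positive characteristic, we lift $X$ to characteristic zero and show that the intermediate Jacobian, its torsors, and the associated curve have good reduction. Hensel's lemma then produces the required curve on the lift, and this curve specializes to~$X$.

Finite fields are treated in Section~\ref{section:finite}. There the lift is always rational, so $X$ is ruled by Matsusaka's theorem, and we conclude by a theorem of Colliot-Th\'el\`ene on surfaces~\cite{CT}.

\section{Preliminaries}
\label{section:preliminaries}

From now on $\kk$ has characteristic $p > 0$, and $\ks$ is its separable closure. We write $\langle Z \rangle$ for the linear span of~$Z$ and $A^\#$ for the adjugate of a matrix~$A$.

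\subsection{Standard results}

\begin{lemma}
\label{lemma:free}
Let $Y$ be a smooth projective threefold over $\bkk$, let $f \colon B \times \PP^1 \dashrightarrow Y$ be a birational map, and let $d$ be the anticanonical degree of the image of a general fiber $\{b\} \times \PP^1$. Then $d \ge 2$. If $f$ contracts $B \times \{\infty\}$ to a point, then $d \ge 4$.
\end{lemma}

\begin{proof}
Shrink $B$ so that it is smooth and $f$ is regular. The Jacobian determinant of~$f$ is a nonzero section of a line bundle of degree $d-2$ on the fibers. In the second case it vanishes to order at least~2 along $B \times \{\infty\}$.
\end{proof}

\begin{lemma}
\label{lemma:congruence}
Let $\kk$ be infinite and let $\PP^n \dashrightarrow B$ be a dominant map whose generic fiber is an open subscheme of a line. Then $B$ is $\kk$-rational.
\end{lemma}

\begin{proof}
A general hyperplane defined over $\kk$ meets the generic fiber in one reduced point, so it maps birationally to~$B$.
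\end{proof}

\begin{proposition}
\label{proposition:index}
Theorem~\textup{\ref{theorem:main}} holds for $\PP^3$, $Q^3$, and $V_4$. It holds for $V_5$ if $\kk$ is infinite.
\end{proposition}

\begin{proof}
A $\kk$-unirational projective variety has a $\kk$-point by Nishimura's lemma. The Picard scheme of $X$ is \'etale, so $H$ is defined over~$\ks$. The obstruction to defining it over $\kk$ lies in $\Br(\kk)$ and vanishes if $X(\kk) \ne \varnothing$. Thus, in the first three cases, a threefold with a $\kk$-point is $\PP^3$, a quadric, or an intersection of two quadrics over~$\kk$. For a quadric we project from the point, and for $V_4$ we refer to~\cite[Theorem~A and~\S4]{BW23}.

For $V_5$ we argue as in~\cite[\S3.1]{KP}. The obstruction is killed by~2 and by $h^0(H) = 7$, so $X \subset \PP^6$ over~$\kk$. The generic member of a general pencil of hyperplane sections is a smooth quintic del Pezzo surface, and such a surface is rational over any field~\cite{SD}.
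\end{proof}

\subsection{Prime Fano threefolds}
\label{subsection:prime}

Until Section~\ref{section:finite}, $X$ is a prime Fano threefold of genus $g \in \{7,9,10,12\}$.

On a vector space $V$ with basis $e_0,e_1,e_2,e_3,f_1,f_2,f_3$ consider the 3-form
\begin{equation}
\label{eq:lambda}
\lambda = e_1^\vee \wedge e_2^\vee \wedge e_3^\vee + f_1^\vee \wedge f_2^\vee \wedge f_3^\vee + e_0^\vee \wedge \sum_{i=1}^3 e_i^\vee \wedge f_i^\vee .
\end{equation}
In every characteristic it is invariant under the split group $\rG_2$, and its $\GL(V)$-orbit is open~\cite{CH}. The planes $U \subset V$ with $\lambda(U,U,-) = 0$ form the adjoint variety $\Sigma_\lambda \cong \rG_2/P$. This is a fivefold of degree~18 in~$\PP^{13}$ whose Picard group is generated by the hyperplane class.

\begin{theorem}
\label{theorem:input}
Assume $\kk = \bkk$.
\begin{enumerate}
\item \textup{(\cite{T1})} The class $H$ embeds $X$ into $\PP^{g+1}$ as an intersection of quadrics, and $H^{>0}(X,\cO_X) = 0$.
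\item \textup{(\cite{KawT})} We have $H^2(X,T_X) \cong H^1(X,\Omega^1_X(K_X))^\vee = 0$. This also holds for~$V_5$.
\item \textup{(\cite[Theorem~1.2]{T4})} Let $(g,r,n)$ be $(9,3,6)$, $(10,2,7)$, or $(12,3,7)$. There is a unique stable bundle $\cU$ of rank $r$ on $X$ such that $\rc_1(\cU) = -H$, $H^\bullet(X,\cU) = 0$, and $\cU^\vee$ is globally generated with $h^0(\cU^\vee) = n$ and no higher cohomology.
\item \textup{(\cite[Theorem~1.2 and~\S1.1]{KanT})} If $g = 7$, then $X$ is a transverse linear section of the spinor variety $\OGr_+(5,10) \subset \PP^{15}$. Otherwise $\cU$ embeds $X$ into $\Gr(r,V)$, where $V = H^0(X,\cU^\vee)^\vee$. The image is a transverse linear section of $\LGr(3,V)$ if $g = 9$, a transverse linear section of $\Sigma_\lambda$ if $g = 10$, and the scheme of subspaces isotropic for a net of alternating forms if $g = 12$.
\end{enumerate}
\end{theorem}

Let $R$ be a Cohen ring of $\kk$, that is, a complete discrete valuation ring with uniformizer~$p$ and residue field~$\kk$. Let $K$ be its fraction field. By part~(ii) and Grothendieck's existence theorem, applied with the anticanonical polarization, $X$ is the special fiber of a smooth projective $R$-scheme~$\cX$. The geometric Picard group of the generic fiber $X_K$ embeds into that of~$X$, so $X_K$ is a Fano threefold of the same type. In particular, $X_\bkk$ contains a line, since $X_{\bar K}$ does~\cite{IP}.

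We write $U_y \subset V$ for the fiber of $\cU$ at $y$. For $0 \ne v \in V$, let $X_v \subset X$ be the subscheme of points $y$ with $v \in U_y$.

\begin{lemma}
\label{lemma:surfaces}
Assume $\kk = \bkk$.
\begin{enumerate}
\item All hyperplane sections of $X$ are integral, and no surface in $X$ lies in a linear subspace of codimension~$2$. Only finitely many lines of $X$ pass through a given point.
\item Let $g \ne 7$. Each $X_v$ spans at most a $\PP^5$ and has dimension at most~$1$. No two-dimensional subspace of $V$ meets every $U_y$ nontrivially. If $g = 12$, the orthogonal $v^\perp$ with respect to the net has dimension at most~$5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from $\Pic(X) = \ZZ H$, because the lines through a point lie in the embedded tangent space.

For $g = 12$ the scheme $X_v$ is cut out in $\Gr(2,v^\perp/\kk v)$ by three linear equations. If $\dim v^\perp \ge 6$, then $X$ contains a threefold lying in $\Gr(2,5) \subset \PP^9$, which is absurd. So for $g = 9$, $10$, $12$ the scheme $X_v$ lies in $\LGr(2,4)$, $\PP^5$, $\Gr(2,4)$, respectively. By~(i) we get $\dim X_v \le 1$, and a one-parameter family of such schemes cannot cover~$X$.
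\end{proof}

\subsection{Descent of Mukai models}

Over an imperfect field, uniqueness of $\cU$ is not enough for descent; we also need rigidity. The use of a generic linear section in the next proof is borrowed from~\cite{T4}.

\begin{lemma}
\label{lemma:rigid}
If $\kk = \bkk$ and $g \ne 7$, then $\Ext^1(\cU,\cU) = 0$.
\end{lemma}

\begin{proof}
Let $F$ be the function field of the space of pairs of hyperplanes, and let $C \subset S \subset X_F$ be the corresponding smooth curve and K3 surface. The total space of the family of curve sections is a fiber product of two projective bundles over~$X$, so $\Pic(C) = \ZZ H$. Since $C$ spans a $\PP^{g-1}$, Lemma~\ref{lemma:surfaces}(ii), applied over~$\bar F$, gives $H^0(C,\cU|_C) = 0$. As $\cU|_C$ embeds into a trivial bundle, each of its nonzero subsheaves has negative degree, hence degree at most $2-2g = \deg \cU|_C$. Applying this to kernels and images, we see that all nonzero endomorphisms of $\cU|_C$ are invertible.

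A non-scalar endomorphism would generate a field $F' \ne F$. The generic fiber of $\cU|_C$ is a vector space over the field $F' \otimes_F F(C)$, so $[F':F] = r$. Hence $r$ divides the dimensions of the cohomology groups of $\cU^\vee|_C$. For $r = 3$ this contradicts $\chi(\cU^\vee|_C) = 1-g$. For $r = 2$ the bundle $\cU^\vee(-1) \cong \cU$ is acyclic and $\cU^\vee(-2)$ has only~$H^3$, so the Koszul complex gives $h^0(\cU^\vee|_C) = 7$. This is again a contradiction.

Put $\cG = \cU^\vee \otimes \cU$. We have shown that $H^0(\cG|_C) = F$. Therefore $H^0(\cG(-m)|_C) = 0$ for $m > 0$, and $H^0(\cG|_S) = F$. By Serre duality $\cU^\vee(-1)$ is acyclic, so $\chi(\cU^\vee|_S) = n$. Riemann--Roch now gives $\chi(\cG|_S) = 2r(n-r) - (2g-2) = 2$, and thus $H^1(\cG|_S) = 0$. For $m \ge 0$ the maps $H^1(\cG(-m-1)|_S) \to H^1(\cG(-m)|_S)$ are injective, so all these groups vanish. Hence the maps $H^1(X_F,\cG(-m-1)) \to H^1(X_F,\cG(-m))$ are surjective for $m \ge 0$. Their sources vanish for $m \gg 0$.
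\end{proof}

\begin{proposition}
\label{proposition:descent}
Let $\kk$ be infinite and $g \ne 7$. Then $\cU$ is defined over~$\kk$. If $g = 9$, so is the symplectic form on~$V$. If $g = 10$ and $x \in X(\kk)$, then $X$ is isomorphic over $\kk$ to a transverse linear section of the split variety $\Sigma_\lambda$, with $x$ corresponding to the plane $\langle e_1,f_2 \rangle$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:rigid} the moduli scheme of stable sheaves on $X$ is \'etale over $\kk$ at~$[\cU]$. So this point is defined over $\ks$, and so is $\cU$, because $\Br(\ks) = 0$. By uniqueness $\cU$ is isomorphic to its Galois conjugates. As it is simple, the obstruction to its descent is a class $\gamma \in \Br(\kk)$. Considering $\det \cU$ and $H^0(\cU^\vee)$, we get $r\gamma = n\gamma = 0$. Thus $\gamma = 0$ for $g = 10$ and $g = 12$.

Let $g = 9$. We claim that the space of alternating forms vanishing on all $U_y$ is spanned by the symplectic form~$\omega$. Otherwise it contains, over $\bkk$, a form $\omega'$ of rank~4 or~2. In the first case $\Ker \omega'$ meets every~$U_y$. In the second case $\omega' = \omega(v,-) \wedge \omega(v',-)$, and $\langle v,v' \rangle$ meets every~$U_y$. Both contradict Lemma~\ref{lemma:surfaces}(ii). The claim gives $2\gamma = 0$. Hence $\gamma = 0$, and $\omega$ can be chosen over~$\kk$.

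Let $g = 10$. The 3-forms $\lambda'$ on $V$ with $\lambda'(\cU,\cU,-) = 0$ form a vector space defined over $\kk$, which meets the open orbit. Choose a $\kk$-point $\lambda'$ in the intersection. Then $\Sigma_{\lambda'}$ is a $\kk$-form of $\rG_2/P$ containing~$X$. Its hyperplane sections are integral, so $\Sigma_{\lambda'} \cap \langle X \rangle$ is a Cohen--Macaulay threefold of degree~18, and therefore equals~$X$. The automorphism group scheme of $\rG_2/P$ is $\rG_2$ by~\cite[Th\'eor\`eme~1]{Dem}. Thus forms of $\rG_2/P$ with a marked point are classified by $H^1(\kk,P)$. This set is trivial, since $P$ is an extension of $\GL_2$ by a split unipotent group.
\end{proof}

\section{Sarkisov link with center at a line}
\label{section:line}

In this section $\kk = \bkk$ and $g \in \{9,10\}$. We check that the double projection from a line~\cite[\S4.3]{IP} works in positive characteristic, using the numerical method of~\cite{Tak,T2}.

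\begin{theorem}
\label{theorem:line}
Let $Y \to X$ be the blowup of a line $L$, with exceptional divisor~$E$.
\begin{enumerate}
\item Only finitely many lines of $X$ meet~$L$.
\item After removing finitely many curves from both sides, $Y$ is isomorphic to the blowup $Y^+$ of a threefold $W$ along a smooth connected curve~$\Gamma_0$. If $g = 9$, then $W = \PP^3$ and $\Gamma_0$ has genus~$3$. If $g = 10$, then $W = Q^3$ and $\Gamma_0$ has genus~$2$. The map $Y \dashrightarrow W$ is given by the complete linear system $|H-2E|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B = -K_Y = H-E$ and $A = B-E$. The system $|B|$ is base point free, and
\[
B^3 = 2g-6, \qquad B^2 \cdot E = 3, \qquad B \cdot E^2 = -2.
\]
The quadratic form $q(D) = B \cdot D^2$ on $\Pic(Y)$ has determinant $-(4g-3)$, that is, $-33$ or~$-37$. Since $h^0(B) = g$ and $h^0(B|_E) = 5$, we have $h^0(A) \ge g-5$. By Lemma~\ref{lemma:surfaces}(i) the only possible fixed component of $|A|$ is~$E$.

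A curve with $B \cdot C = 0$ satisfies $E \cdot C = H \cdot C > 0$. Hence $A \cdot C < 0$, and $C$ lies in the base locus of~$|A|$. As $|B|$ does not contract $E$, there are only finitely many such curves. This proves~(i).

Let $Y^+$ be the flop of these curves, or $Y$ itself if there are none. It is a smooth projective threefold by~\cite{T3}. We keep the notation for divisor classes; the form $q$ is unchanged. One extremal ray of $Y^+$ is $E$-negative: it is spanned by the flopped curves, or by the fibers of $E \to L$ if there is no flop. The other ray is therefore $E$-positive, and it is $B$-positive. By~\cite{Kol91} it has a contraction $\tau \colon Y^+ \to W$ of one of Mori's types. Let $\ell$ be a curve in this ray and put $t = (B \cdot \ell)/(E \cdot \ell)$, so that $B - tE$ is nef. The movable part of $|A|$ is nonnegative on~$\ell$, so $t \ge 1$. On the other hand, $q(B-tE) = 2g-6-6t-2t^2 \ge 0$, so $t < 2$.

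The form $q$ does not represent zero, so $\tau$ is not a del Pezzo fibration. For the other types we can choose $\ell$ with $B \cdot \ell \le 2$. Hence $t = 1$, and $A$ is the pullback of the ample generator $A_W$ of $\Pic(W)$. We have $q(A) = 2g-14 \in \{4,6\}$. If $\tau$ were a conic bundle, then $W \cong \PP^2$ by~\cite[\S3]{T2}, and $q(A)$ would be~2. If $\tau$ contracted a divisor $F$ to a point, then $F$ would be orthogonal to $A$ with $q(F) = -2$. This would give a sublattice of determinant $-8$ or~$-12$, which is impossible.

Thus $\tau$ is the blowup of a smooth connected curve $\Gamma_0$ on a smooth Fano threefold~$W$ of some index $\iota \le 4$. Its exceptional divisor is $F = \iota A - B$, so $\iota \ge 2$. Moreover,
\[
\iota A_W^3 = q(A) = 2g-14, \qquad 2g(\Gamma_0) - 2 = q(F) = (2g-14)\iota^2 - 2(2g-9)\iota + 2g-6.
\]
For $\iota = 2$ the last expression is less than $-2$. So $(\iota,g(\Gamma_0))$ is $(4,3)$ for $g = 9$ and $(3,2)$ for $g = 10$. Then $W$ is $\PP^3$ or $Q^3$ by~\cite{Meg}.
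\end{proof}

\begin{corollary}
\label{corollary:lines}
We have $\dim \rF_1(X) \le 1$. In particular, lines do not cover~$X$.
\end{corollary}

\begin{proof}
Otherwise $\rF_1(X)$ contains a complete curve avoiding the finitely many lines that meet~$L$. The surface swept out by this curve is disjoint from $L$, although it is ample.
\end{proof}

\begin{corollary}
\label{corollary:coprime}
The threefold $X$ contains free rational curves of coprime degrees.
\end{corollary}

\begin{proof}
Take a line on $W$ disjoint from $\Gamma_0$, and a smooth conic meeting $\Gamma_0$ in one reduced point. The bundle $T_W$ is nef on the line and ample on the conic. Since $\tau^*T_W(-F) \subset T_{Y^+}$, both strict transforms are free. Their general deformations avoid the flopped curves~\cite[II.3.7]{Kol96}, so they give free curves on $Y$, and hence on~$X$. As $H = (2\iota-1)A - 2F$, the degrees are $2\iota-1$ and $4\iota-4$.
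\end{proof}

\section{Rationality and unirationality}
\label{section:constructions}

Throughout this section the field $\kk$ is infinite.

\subsection{Fano threefolds of genus 7}

\begin{proposition}
\label{proposition:7}
If $g = 7$ and $X(\kk) \ne \varnothing$, then $X$ is $\kk$-rational.
\end{proposition}

\begin{proof}
Choose coordinates $(s:t:v)$ on $\PP^8$, with $t \in \kk^3$ and $v \in \kk^5$, such that $x = (1:0:0)$ lies on $X$ and has embedded tangent space $\{v = 0\}$. Let $I$ be the space of quadrics through $X$ that do not involve~$s$.

In suitable coordinates centered at any of its points, the ideal of the spinor variety is generated by the entries of $sv - \Pf(A)$ and $Av$. Here $A$ is an alternating $5 \times 5$ matrix and $\Pf(A)$ is the vector of its signed Pfaffians of order~4. The spinor variety is arithmetically Cohen--Macaulay~\cite[Chapter~3]{BK}, so the restrictions of these quadrics generate the ideal of~$X_\bkk$. By transversality the five spinor coordinates $v$ restrict to a basis of the linear forms vanishing on the tangent space at~$x$. Consequently, over $\bkk$ the space $I$ is spanned by the entries of $A(t,v)v$, where
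\[
A(t,v) = A'(t) + A''(v)
\]
is an alternating matrix of linear forms. The condition that these entries lie in $I$ is linear in~$A$, and the condition that they span $I$ is open. So we can choose $A$ over~$\kk$.

We record two consequences of the spinor equations. Both depend only on~$I$.

First, for $v \ne 0$ the equation $Av = 0$ forces $\Pf(A)$ to be a multiple of~$v$. So the projection from $x$ identifies $X \cap \{v \ne 0\}$ with
\[
X' = \{(t:v) \mid v \ne 0,\ A'(t)v + A''(v)v = 0\},
\]
and for fixed $v$ the coordinate $s$ is a polynomial of degree at most~2 in~$t$.

Second, in spinor coordinates $A'(t) \ne 0$ for $t \ne 0$, and $A'(t)$ has rank~2 only for the finitely many directions of lines through~$x$. So
\[
Z = \{(t,v) \in \PP^2 \times \PP^4 \mid A'(t)v = 0\}
\]
has dimension at most~2.

The nonempty fibers of $X' \to \PP^4$ are affine spaces. An affine line in a fiber corresponds to a line on $X$ or to a conic through~$x$. By Lemma~\ref{lemma:free} the generic fiber over the image is a point. Thus a dense open subset $X'_\Omega \subset X'$ lies over the open set $\Omega \subset \PP^4$ where the map $t \mapsto A'(t)v$ is injective.

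Let $\bar B \subset \Gr(2,5)$ be the scheme of planes $W$ isotropic for all $A'(t)$, and let $M \to \bar B$ be the $\PP^1$-bundle of pairs $(v,W)$ with $v \in \PP(W)$. The fiber of $M$ over $v \in \PP^4$ is a linear space $\PP^c$, where $c$ is the dimension of the kernel of $t \mapsto A'(t)v$. In particular, $M \to \PP^4$ is an isomorphism over~$\Omega$. The image of $\Omega$ is an open subscheme $B \subset \bar B$, and it is a $\kk$-rational threefold by Lemma~\ref{lemma:congruence}.

Define $D \subset M$ by the equation $A''(v)|_W = 0$, which is linear on the fibers of $M \to \bar B$. The fiber of $D$ over $v \in \PP^4$ is all of $\PP^c$ exactly when $A''(v)v$ lies in the image of $t \mapsto A'(t)v$. In that case the fiber of $X'$ over $v$ is~$\Af^c$. Otherwise the fiber of $D$ is a $\PP^{c-1}$, as is the fiber of~$Z$. It follows that $D \cap \Omega \cong X'_\Omega$ and
\[
\dim (D \setminus \Omega) \le \max\{\dim Z,\ \dim (X' \setminus X'_\Omega)\} \le 2.
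\]
Hence the fiber of $D$ over the generic point of $B$ lies in~$\Omega$. It is a nonempty linear subspace of a line, and it is not the whole line because $\dim X' = 3$. So $X'_\Omega \to B$ is birational.
\end{proof}

\subsection{Fano threefolds of genus 12}

\begin{proposition}
\label{proposition:12}
Let $g = 12$ and $x \in X(\kk)$. Put $Q = V/U_x$. Then
\[
X \dashrightarrow \Gr(3,Q) \cong \PP^3, \qquad y \longmapsto (U_y + U_x)/U_x,
\]
is a birational map defined over~$\kk$.
\end{proposition}

\begin{proof}
The construction is defined over $\kk$ by Proposition~\ref{proposition:descent}, so we may assume $\kk = \bkk$. Let $N$ be the net of forms and let $h \subset Q$ be a hyperplane. The subspaces of $V$ that project isomorphically onto $h$ form an affine space over $\Hom(h,U_x)$. Since $U_x$ is isotropic, $X$ is cut out in this space by nine affine-linear equations in nine unknowns. The associated homogeneous system is
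\begin{equation}
\label{eq:homogeneous}
\omega(\phi q,q') + \omega(q,\phi q') = 0 \qquad \text{for all $\omega \in N$ and $q,q' \in h$},
\end{equation}
where $\phi \in \Hom(h,U_x)$. It suffices to show that the hyperplanes $h$ admitting a solution $\phi \ne 0$ form a set of dimension at most~2.

If $\phi$ has rank~3, then~\eqref{eq:homogeneous} says that $\phi^{-1} \in \Hom(U_x,Q)$ is tangent to $X$ at~$x$. Its image is $h$, so $h$ is determined by a point of $\PP(T_xX) \cong \PP^2$.

If $\phi$ has rank~2 and $q$ spans its kernel, then $\phi(h)$ is orthogonal to~$q$. The three-dimensional subspaces between $\phi(h)$ and $U_x + \kk q$ then form a line on $X$ through~$x$. So $h$ contains one of finitely many points of~$\PP(Q)$.

If $\phi$ has rank~1 and $u$ spans its image, then $\Ker \phi \subset u^\perp/U_x$. By Lemma~\ref{lemma:surfaces}(ii) we get $\dim u^\perp = 5$, and $h$ belongs to the pencil of hyperplanes containing $u^\perp/U_x$. It remains to exclude the possibility that $\dim u^\perp = 5$ for general $u \in U_x$. In that case $X_u$ is a plane section of $\Gr(2,4)$, hence a conic through~$x$. For general $u$ it contains none of the lines through $x$, so it is smooth, and $U_y \cap U_x = \kk u$ for all $y \in X_u \setminus \{x\}$. The family of these conics over $\PP(U_x)$ therefore maps birationally to~$X$. This contradicts Lemma~\ref{lemma:free}.
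\end{proof}

\subsection{Fano threefolds of genus 9}

Let $g = 9$, $\Sigma = \LGr(3,V)$, and $x \in X(\kk)$. Fix a volume form on $U_x$ and a Lagrangian complement to~$U_x$. The Lagrangians transverse to $U_x$ are then parameterized by the six-dimensional space $\sS$ of symmetric tensors $A \in U_x \otimes U_x$, and the Pl\"ucker coordinates are $(1:A:A^\#:\det A)$. A neighborhood of $x = (0:0:0:1)$ is parameterized by symmetric bilinear forms $B$ on $U_x$, with coordinates $(\det B:B^\#:B:1)$. The open set $X^\circ = X \cap \sS$ has equations
\begin{equation}
\label{eq:x16}
c_i(A^\#) + b_i(A) + d_i = 0, \qquad i = 1,2,3,
\end{equation}
with linear forms $c_i,b_i$ and constants~$d_i$. The $c_i$ are independent, and
\[
T_xX = \{B \mid c_1(B) = c_2(B) = c_3(B) = 0\}.
\]
Lines through $x$ correspond to forms of rank one in~$T_xX$. The complement of $X^\circ$ is the hyperplane section
\[
D_x = \{y \in X \mid U_y \cap U_x \ne 0\}.
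\]
Its local equation is $\det B = 0$, so it is singular at~$x$.

We call $x$ \emph{ordinary} unless all forms in $T_xX$ are alternating. Since these forms are symmetric, every point is ordinary if $p \ne 2$.

\begin{lemma}
\label{lemma:dx}
If $x$ is ordinary, then $y \mapsto U_y \cap U_x$ is a birational map $D_x \dashrightarrow \PP(U_x)$.
\end{lemma}

\begin{proof}
We may assume $\kk = \bkk$. Suppose that a general $u \in U_x$ lies in the kernel of a nonzero form in~$T_xX$. Only finitely many points of $\PP(T_xX)$ have rank one. Hence the determinant vanishes on $T_xX$, and the kernels of the forms of rank two are dense in~$\PP(U_x)$. Differentiating the determinant at a form with kernel $\kk u$, we get $B(u,u) = 0$ for all $B \in T_xX$. So $x$ is not ordinary, a contradiction.

Thus $T_xX_u = \{B \in T_xX \mid B(u,-) = 0\}$ is zero for general~$u$. The scheme $X_u$ is a section of the quadric $\LGr(2,4) \subset \PP^4$ by three hyperplanes, so it consists of $x$ and one more reduced point~$y$. We have $U_y \cap U_x = \kk u$, since otherwise $X_u$ would contain a line. The map $u \mapsto y$ is the required inverse.
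\end{proof}

\begin{lemma}
\label{lemma:alternating}
For general $y \in X_\bkk$, the alternating forms in $T_yX$ form a subspace of dimension at most~$1$.
\end{lemma}

\begin{proof}
We may assume $\kk = \bkk$ and $p = 2$. The inclusion of alternating forms into symmetric ones gives an exact sequence
\[
0 \longrightarrow \wedge^2\cU^\vee \longrightarrow T_\Sigma|_X \longrightarrow \Fr^*\cU^\vee \longrightarrow 0,
\]
where $\Fr$ is the Frobenius morphism. Let $N$ be the three-dimensional space of linear equations of $X$ in~$\Sigma$. Restricting their differentials gives a map
\[
\delta \colon N \longrightarrow \Hom(\wedge^2\cU^\vee,\cO_X(1)) = H^0(X,\cU^\vee) = V^\vee \cong V.
\]
If $\dim \Ker \delta \ge 2$, then by transversality we get a surjection $\Fr^*\cU^\vee \to \cO_X(1)^{\oplus 2}$. Its kernel is a line bundle with $\rc_1 = 0$, so $8\rc_3(\cU^\vee) = 0$. But a section of $\cU^\vee$ on $\Sigma$ vanishes on a quadric threefold, so $\rc_3(\cU^\vee)$ has degree~2 on~$X$.

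Hence $\delta(N)$ contains a two-dimensional subspace~$V_2$. By Lemma~\ref{lemma:surfaces}(ii) we have $V_2 \cap U_y = 0$ for general~$y$. Then $V_2$ injects into $V/U_y \cong U_y^\vee$, so $N$ imposes at least two conditions on alternating forms at~$y$.
\end{proof}

\begin{lemma}
\label{lemma:ordinary}
If $X(\kk) \ne \varnothing$, then $X$ has an ordinary $\kk$-point.
\end{lemma}

\begin{proof}
Suppose $x \in X(\kk)$ is not ordinary. Then $p = 2$ and $T_xX$ is the space of all alternating forms. So for each $u \in U_x$ the span of the equations~\eqref{eq:x16} contains a unique equation of the form
\begin{equation}
\label{eq:eu}
A^\#(u,u) = b_u(A) + d_u,
\end{equation}
and it depends on $u$ in a Frobenius-linear way. The volume form identifies alternating tensors with~$U_x^\vee$. The restriction of $b_u$ to them is thus a vector $\mu(u) \in U_x$, and $\mu$ is a Frobenius-linear operator on~$U_x$.

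The left side of~\eqref{eq:eu} has zero derivative along alternating tensors. So at every $y \in X^\circ$ the alternating forms in $T_yX$ form the annihilator of the image of~$\mu$. By Lemma~\ref{lemma:alternating} the rank of $\mu$ is at least~2, and all points of $X^\circ$ are ordinary. It remains to find a $\kk$-point of~$X^\circ$. We need two polynomials in $u$ to be nonzero.

The first is $\det(u,\mu u,\mu^2u)$. Over $\bkk$ the operator $\mu$ is the direct sum of a part with a basis of fixed vectors and at most one nilpotent Jordan block. So in suitable coordinates it sends $(a,b,c)$ to one of
\[
(a^2,b^2,c^2), \qquad (a^2,b^2,0), \qquad (a^2,0,b^2), \qquad (0,a^2,b^2).
\]
In each case the determinant is a nonzero polynomial.

The second is $b_u(u \otimes u)$. If $B(u,-) = 0$, then $B^\#$ is a multiple of $u \otimes u$. So $b_u(u \otimes u) = 0$ implies that the hyperplane~\eqref{eq:eu} contains the quadric of all Lagrangians through $u$, whence $\dim X_u \ge 1$. There are no lines through $x$, because an alternating form cannot have rank one. So the sets $X_u \setminus \{x\}$, for $u \in \PP(U_x)$, are pairwise disjoint. They lie in the surface $D_x$, so they cannot all be curves.

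Choose $e_1 \in U_x$ such that $e_1$, $e_3 := \mu(e_1)$, and $\mu(e_3)$ are independent. Then choose $e_2$ such that $b_{e_2}(e_2 \otimes e_2) \ne 0$ and $e_1,e_2,e_3$ is a basis of volume one. Write
\[
A = \begin{pmatrix} s_1 & t_3 & t_2 \\ t_3 & s_2 & t_1 \\ t_2 & t_1 & s_3 \end{pmatrix}.
\]
The equations of $X^\circ$ become
\[
s_2s_3 + t_1^2 = l_1, \qquad s_1s_3 + t_2^2 = l_2, \qquad s_1s_2 + t_3^2 = l_3,
\]
with affine-linear~$l_i$. The coefficient of $t_j$ in $l_i$ is the $j$-th coordinate of~$\mu(e_i)$. So $l_1$ involves $t_3$ but not~$t_2$, while $l_3$ involves~$t_2$. By the choice of $e_2$, the function $l_2$ involves~$s_2$.

Set $t_1 = 0$. Let $s_3$ and $s_1$ be the coefficients of $s_2$ in $l_1$ and $l_3$, respectively. Then $s_2$ cancels from the first and third equations. Now the first equation determines $t_3$, the third determines $t_2$, and the second determines~$s_2$. Each step is linear, so we obtain a $\kk$-point.
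\end{proof}

\begin{proposition}
\label{proposition:9-unirational}
If $g = 9$ and $X(\kk) \ne \varnothing$, then $X$ is separably $\kk$-unirational.
\end{proposition}

\begin{proof}
Let $x$ be an ordinary $\kk$-point and consider the divisor
\[
I_x = \{(y,z) \in D_x \times X \mid U_y \cap U_z \ne 0\}.
\]
Its fiber over $y$ is $D_y$, so it is geometrically integral. Being ordinary is an open condition. Lemma~\ref{lemma:dx}, applied to $x$ and to the generic point of $D_x$, shows that $I_x$ is $\kk$-rational. If $y$ is a smooth point of $D_x$, then $D_y \ne D_x$. Hence $I_x$ dominates $X$, and $X(\kk)$ is dense.

We may now choose $x$ so that it satisfies the conclusion of Lemma~\ref{lemma:alternating}. A general $y \in D_x$ then satisfies it too, so the plane $T_yD_x$ contains a form that is not alternating. Let $z \in D_y$ be general, with $U_y \cap U_z$ spanned by~$u$. The differential at $y$ of the equation of $D_z$ is a nonzero multiple of $B \mapsto B(u,u)$. Since $u$ is general in $U_y$, it does not vanish on~$T_yD_x$. Thus $I_x \to X$ is smooth at $(y,z)$. Restricting a rational parameterization of $I_x$ to a general hyperplane gives a separable dominant map $\PP^3 \dashrightarrow X$.
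\end{proof}

We turn to rationality. The next lemma takes into account cubic curves that are reduced but not geometrically reduced.

\begin{lemma}
\label{lemma:cubics}
Assume that $\rF_1(X)(\kk) = \varnothing$ and $[C] \in \rF_3(X)(\kk)$. Then one of the following holds:
\begin{enumerate}
\item $C \cong \PP^1_\kk$ is a twisted cubic, and $X \cap \langle C \rangle = C$ as schemes;
\item there are a point $x \in X(\kk)$, a cubic field extension $L/\kk$, and a line on $X_L$ through~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
No component of $C_{\mathrm{red}}$ has degree one. So $C$ coincides, away from finitely many points, with an integral curve $C'$ of degree~3, and $\chi(\cO_{C'}) \le 1$. Let $\tilde C$ be the normalization of~$C'$, and put $L = H^0(\cO_{\tilde C})$. The degree $[L:\kk]$ divides~3. If it equals~3, then $\cO(1)$ is globally generated of degree one over $L$, so $\tilde C \cong \PP^1_L$ and $\chi(\cO_{\tilde C}) = 3$. The same argument applied to $C'$ shows that $H^0(\cO_{C'}) = \kk$.

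Since $X$ is an intersection of quadrics without planes, $C'$ is not a plane curve. So $h^0(\cO_{C'}(1)) \ge 4$. Therefore the restriction of $H^0(\cO_{C'}(m))$ to a hyperplane section is surjective for $m = 1$, and hence for all $m \ge 1$. It follows that $H^1(\cO_{C'})$ embeds into $H^1(\cO_{C'}(m))$, which vanishes for $m \gg 0$. So $\chi(\cO_{C'}) = 1$ and $C = C'$.

If $L = \kk$, then $C = \tilde C$ is a regular curve of genus zero with a line bundle of odd degree, so $C \cong \PP^1$. By Lemma~\ref{lemma:surfaces}(i) the scheme $X \cap \langle C \rangle$ is cut out by at least a pencil of quadrics through~$C$. A pencil would leave a residual line defined over~$\kk$. This proves~(i).

If $[L:\kk] = 3$, then $\cO_{\tilde C}/\cO_C$ has dimension~2 over~$\kk$. Let $x$ be a non-normal point of degree~$f$, and let $e \ge 2$ be the degree of the fiber of $\tilde C$ over~$x$. Then $(e-1)f \le 2$. Also 3 divides $ef$, because this fiber is an $L$-scheme. So $f = 1$, and $\tilde C \to X_L$ is the required line.
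\end{proof}

\begin{proposition}
\label{proposition:9-rational}
If $g = 9$ and $\rF_3(X)(\kk) \ne \varnothing$, then $X$ is $\kk$-rational.
\end{proposition}

\begin{proof}
If $X$ contains a line defined over $\kk$, the linear system of Theorem~\ref{theorem:line} gives a birational map to $\PP^3$ over~$\kk$. Otherwise we apply Lemma~\ref{lemma:cubics}.

\emph{Case}~(i). By Lemma~\ref{lemma:surfaces}(ii) each $X_v$ is a linear section of a quadric of dimension at most~1, so it does not contain~$C$. Hence $H^0(\cU|_C) = 0$. It follows that $\cU|_C \cong \cO_{\PP^1}(-1)^{\oplus 3}$ and $V^\vee \cong H^0(\cU^\vee|_C)$. Take for $x$ and for the Lagrangian complement two distinct $\kk$-points of~$C$. Then $C \setminus \{x\} = \{t\beta \mid t \in \Af^1\}$ for an invertible $\beta \in \sS$.

Let $J$ be the space of operators $a = \beta^{-1}A$ with $A \in \sS$. It contains the scalars and is closed under taking powers. Write $\bar a$ for the class of $a$ in $\bar J = J/\kk$. The projection from $\langle C \rangle$ is
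\[
\pi(a) = (\overline{a^\#} : \bar a) \in \PP(\bar J \oplus \bar J).
\]
The equations~\eqref{eq:x16} vanish on $C$, so they are linear equations on $\PP(\bar J \oplus \bar J)$.

Call $a$ cyclic if the algebra $\kk[a]$ has dimension~3. If a point of $X^\circ$ is not cyclic, then $a - t$ has rank at most one for some $t$, so the point lies on $C$ or on a line meeting~$C$. By Lemma~\ref{lemma:surfaces}(i) a general point of $X$ is therefore cyclic. Consider the map
\[
\PP(\bar J) \dashrightarrow \Gr(2,\bar J), \qquad \bar a \longmapsto W_a = \kk[a]/\kk .
\]
Its fibers are open subsets of the lines $\PP(W_a)$. So its image $B$ is a $\kk$-rational threefold by Lemma~\ref{lemma:congruence}. (Over the complex numbers $B$ is the quintic del Pezzo threefold, see~\cite{IM}.)

The cyclic operators $a$ with $W_a = W$ are the generators of a cubic algebra. On them $\pi$ is an open embedding into $\PP(W \oplus W)$. Indeed, for a generator $w$ and scalars $s \ne 0$ and~$t$ we have
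\[
(sw+t)^\# = s^2w^\# + st(\tr w - w) + t^2, \qquad \pi(sw+t) = (s\,\overline{w^\#} - t\bar w : \bar w),
\]
and $\overline{w^\#},\bar w$ is a basis of~$W$. Thus the generic fiber of $X \dashrightarrow B$ over its image is identified by $\pi$ with an open subset of a linear space.

Since $X \cap \langle C \rangle = C$, the map $\pi$ is the anticanonical morphism of the blowup of $X$ along~$C$. If the linear space had positive dimension, a pencil of lines in it would contradict Lemma~\ref{lemma:free} for this blowup. So $X$ is birational to~$B$.

\emph{Case}~(ii). The line gives a rank one form $\phi \otimes \phi \in T_xX \otimes L$, where $\phi \colon U_x \to L$ is $\kk$-linear. So $T_xX$ contains the forms
\[
(u,u') \longmapsto \nu(\phi(u)\phi(u')), \qquad \nu \in \Hom_\kk(L,\kk).
\]
The rank of $\phi$ is not~1, since the line is not defined over~$\kk$. If it were~2, these would be all symmetric forms on $U_x/\Ker \phi$, and there would be infinitely many lines through~$x$. So $\phi$ identifies $U_x$ with~$L$.

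Fix $\nu \ne 0$, let $\beta \colon L \to L^\vee$ be the corresponding nondegenerate form, and let $m_a$ denote multiplication by $a \in L$. Then $T_xX = \{\beta m_a\}$. Put $T' = \{m_a\beta^{-1}\} \subset \sS$. For $A \in T'$ we have $A^\# \in T_xX$. So the equations~\eqref{eq:x16} are affine-linear on the fibers of $\sS \to \sS/T' \cong \Af^3$.

Let $F \subset \kk(X)$ be the function field of the image of~$X^\circ$. The generic fiber of $X^\circ$ is an affine space over~$F$. Since $X$ is geometrically integral, $L \otimes F$ is a field, so all nonzero elements of $T' \otimes F$ are invertible. Hence any affine line in the generic fiber is a cubic curve on $X$ whose point at infinity is~$x$. By Lemma~\ref{lemma:free} the generic fiber is a point. So $X$ is birational to~$\Af^3$.
\end{proof}

\subsection{Fano threefolds of genus 10}

We start with a lemma on cubic surfaces. For an element $u$ of a cubic algebra, $\Nm(u)$ is its norm and $u^\#$ is its adjugate, so that $uu^\# = \Nm(u)$.

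\begin{lemma}
\label{lemma:norm}
Let $F$ be a field and $L = F[\tau]/(\xi)$, where $\xi$ is a polynomial of degree~$3$. Let $b,c$ be linear forms on $L$ and $d \in F$. Assume that the affine surface
\begin{equation}
\label{eq:norm}
S = \{u \mid \Nm(u) + b(u^\#) + c(u) + d = 0\}
\end{equation}
is geometrically integral. If $L$ is not a field, or if the closure $\bar S \subset \PP^3$ has a closed point of degree at most~$2$, then $S$ is $F$-rational.
\end{lemma}

\begin{proof}
If $L = F \times L'$, the equation has degree one in the first coordinate. If $L = F[\epsilon]/(\epsilon^3)$ and $u = u_0 + u_1\epsilon + u_2\epsilon^2$, then
\[
\Nm(u) = u_0^3, \qquad u^\# = u_0^2 - u_0u_1\epsilon + (u_1^2 - u_0u_2)\epsilon^2 .
\]
The equation has degree at most one in~$u_2$. If $u_2$ does not occur, it has degree at most one in $u_1$, and then $u_1$ must occur because $S$ is geometrically integral. In these cases $S$ is rational.

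In the remaining case $L$ is a field. The line spanned by a point of degree~2 either lies in $\bar S$ or meets it in a residual $F$-point. So $\bar S(F) \ne \varnothing$. The form $\Nm$ is anisotropic, so there are no $F$-points at infinity. Translations preserve the shape of~\eqref{eq:norm}, and we may thus assume $d = 0$. The substitution $u = w^{-1}$ transforms the equation into
\[
1 + b(w) + c(w^\#) = 0.
\]
As $\Nm$ is irreducible over $F$, this surface has no component in $\{\Nm = 0\}$, so it is birational to~$S$. If $c = 0$, it is a plane. Otherwise it is a quadric, and we choose $u \ne 0$ with $c(u) = 0$. Since $c(w^\#) = \Nm(w)c(w^{-1})$, the point $w = u^{-1}$ is a smooth point of the conic at infinity. So the quadric is rational.
\end{proof}

Now let $g = 10$ and $x \in X(\kk)$. By Proposition~\ref{proposition:descent} we may assume that $X \subset \Sigma = \Sigma_\lambda$ and $U_x = \langle e_1,f_2 \rangle$. Order the basis as $(e_2,f_1 \mid e_3,e_0,f_3 \mid e_1,f_2)$. Solving $\lambda(U,U,-) = 0$ for the form~\eqref{eq:lambda}, we find that the open cell $\Af^5 \subset \Sigma$ where the first minor is nonzero consists of the row spaces of
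\begin{equation}
\label{eq:cell}
\left(\begin{array}{cc|ccc|cc}
1 & 0 & a_0 & a_1 & a_2 & z & n_0 \\
0 & 1 & a_1 & a_2 & a_3 & n_2 & n_1 - z
\end{array}\right),
\end{equation}
where
\[
n_0 = a_1^2 - a_0a_2, \qquad n_1 = a_1a_2 - a_0a_3, \qquad n_2 = a_2^2 - a_1a_3.
\]
Put $c_i = a_in_1 - a_{i+1}n_0$ for $i \le 2$ and $c_i = a_{i-1}n_2$ for $i \ge 1$; the two formulas agree for $i = 1,2$. The fourteen coordinates of $\PP^{13}$ are
\[
1, \qquad a_i, \qquad n_j, \qquad z, \qquad m_i = a_iz - c_i, \qquad \Delta = z(n_1-z) - n_0n_2 .
\]

The involution $e_i \leftrightarrow f_i$ ($i = 1,2,3$), $e_0 \mapsto -e_0$ preserves $\lambda$ and takes the cell to a neighborhood of~$x$. It shows that $m_i/\Delta$ and $z/\Delta$ are local coordinates at $x$, while $1/\Delta$, $a_i/\Delta$, $n_j/\Delta$ vanish there to order at least~2. It also shows that the lines of $\Sigma$ through $x$ have directions
\begin{equation}
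\label{eq:directions}
z = 0, \qquad (m_0:m_1:m_2:m_3) = (1:\tau:\tau^2:\tau^3), \qquad \tau \in \PP^1.
\end{equation}
The Levi subgroup $\GL_2 \subset P$ preserves the three blocks of~\eqref{eq:cell}. It acts linearly on the $a_i$, and it is transitive on the $\kk$-points of each of the twisted cubics $\{n_0 = n_1 = n_2 = 0\}$ and~\eqref{eq:directions}.

The two linear equations of $X$ do not involve~$\Delta$. So $X^\circ = X \cap \Af^5$ is given by
\[
\alpha'(a)z + \beta'(a) = 0, \qquad \alpha''(a)z + \beta''(a) = 0.
\]
Here $\alpha' = \sum \xi'_ia_i + \mathrm{const}$, and $\beta' + \sum \xi'_ic_i$ is a linear combination of $1$, $a_i$, $n_j$; the same holds for the second equation. The coefficients of $\alpha'$ and $\alpha''$ are those of the differentials of the equations at~$x$. Hence $\alpha'$ and $\alpha''$ are linearly independent. In particular, the linear forms $1,a_0,\dots,a_3$ are independent on~$X$. We write $\xi'(\tau) = \sum \xi'_i\tau^i$ and $\xi''(\tau) = \sum \xi''_i\tau^i$. Their common zeros on $\PP^1$ correspond to the lines of $X$ through~$x$.

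Using the action of $\GL_2$, assume that $(\xi'_3,\xi''_3) \ne (0,0)$. Over $F = \kk(\theta)$ put
\[
\alpha = \alpha'' - \theta\alpha', \qquad \beta = \beta'' - \theta\beta', \qquad \xi = \xi'' - \theta\xi', \qquad L = F[\tau]/(\xi).
\]
Let $X_\theta \subset X_F$ be the hyperplane section $\alpha = 0$. It is the generic member of a pencil, so its function field is~$\kk(X)$.

\begin{lemma}
\label{lemma:pencil}
The projection $\rho = (1:a_0:\dots:a_3)$ maps $X_\theta$ birationally onto the closure of the surface $S = \{\alpha = \beta = 0\} \subset \Af^4_F$. This surface is geometrically integral and has the form~\eqref{eq:norm}. If no line of $X_\bkk$ passes through $x$, then $\rho$ is regular on $X \setminus \{x\}$.
\end{lemma}

\begin{proof}
The formula $z = -\beta'/\alpha'$ identifies $S \cap \{\alpha' \ne 0\}$ with a dense open subset of the geometrically integral surface~$X_\theta$. If $S$ had a component in $\{\alpha' = 0\}$, then $\beta'$ and $\beta''$ would vanish on the plane $\{\alpha' = \alpha'' = 0\}$. Then $X^\circ$ would contain the product of this plane with the $z$-axis, and $\alpha'$ would vanish on~$X$. So $S$ is geometrically integral.

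Define a linear form $a_4$ by $\sum \xi_ia_{i+1} = 0$, and let $M(a) = (a_{i+j})_{0 \le i,j \le 2}$. Then $\det M = a_3n_1 - a_4n_0 - a_2n_2$, whence
\[
\sum \xi_ic_i = n_1\sum \xi_ia_i - \xi_3\det M.
\]
So on the hyperplane $\alpha = 0$ the polynomial $\beta$ is the sum of $\xi_3\det M$, a linear combination of smaller minors of $M$, and a constant.

The linear space $\sum \xi_ia_i = 0$ is identified with $L^\vee$ by $a_i = a(\tau^i)$. On it, $M(a)$ is the matrix of the form $(u,u') \mapsto a(uu')$. Since $L^\vee$ is a free $L$-module of rank one, the hyperplane $\alpha = 0$ can be parameterized by $u \in L$ in such a way that $M = M_0 + M_1m_u$. Here $M_1$ is invertible and $m_u$ is the matrix of multiplication by~$u$. As $\det m_u = \Nm(u)$ and $m_u^\# = m_{u^\#}$, we obtain~\eqref{eq:norm}.

Finally, suppose that $1,a_0,\dots,a_3$ vanish at $y \in X$ and $U_y \cap U_x = 0$. The first five columns of a matrix of $U_y$ have rank two, and all their minors involving the first two columns vanish. So these two columns are zero, that is, $U_y \subset \langle e_3,e_0,f_3 \rangle \oplus U_x$. On this space $\lambda$ restricts to $e_0^\vee \wedge e_3^\vee \wedge f_3^\vee$, so $\lambda(U_y,U_y,-) \ne 0$, a contradiction. Thus at a base point $y$ of $\rho$ we have $U_y \cap U_x \ne 0$. Then either $y = x$, or $x$ and $y$ span a line on~$X$.
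\end{proof}

\begin{lemma}
\label{lemma:independent}
If $\xi'$ and $\xi''$ are linearly independent, then $X$ is $\kk$-unirational. If moreover $p \ne 3$ or $(\xi_1,\xi_2) \ne (0,0)$, then $X$ is separably $\kk$-unirational.
\end{lemma}

\begin{proof}
If $L$ is not a field, then $X$ is $\kk$-rational by Lemmas~\ref{lemma:pencil} and~\ref{lemma:norm}. Otherwise $\xi'$ and $\xi''$ are coprime, and $L = \kk(\tau)$ with $\theta = \xi''(\tau)/\xi'(\tau)$. The algebra $L \otimes_F L$ is not a field, so $S_L$ is rational over $\kk(\tau)$. This gives a dominant map $\PP^3 \dashrightarrow X$ of degree~3, which is separable whenever $L/F$ is.
\end{proof}

\begin{lemma}
\label{lemma:dense}
The set $X(\kk)$ is Zariski dense in~$X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:independent} we may assume that $\xi'$ and $\xi''$ are dependent, and then that $\alpha' = 1$. The first equation of $X^\circ$ is then the sum of an affine-linear function of $a$ and a nonzero linear function $\sum \phi_{ij}Z_{ij}$ of the right block $Z$ of~\eqref{eq:cell}. By the action of $\GL_2$, any $\kk$-point of $\PP(\langle e_2,f_1 \rangle)$ can be moved to~$f_1$. For all such points but at most one, we have $(\phi_{11},\phi_{12}) \ne (0,0)$ in the new coordinates. Fix one of these choices.

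Use $a_0,\dots,a_3$ and $w = n_1 - z$ as coordinates on the cell. When only $a_0$ varies, the second row of~\eqref{eq:cell} is constant and the first is affine-linear. So the point moves along a line of~$\Sigma$. The first equation takes the form
\[
w = a_0h + h_0(a_1,a_2,a_3), \qquad h = \mathrm{const} - \phi_{11}a_3 - \phi_{12}a_2 .
\]
Since $h$ is not constant, $X^\circ \cap \{h = 0\}$ is dense in an integral hyperplane section of~$X$. It is given in the space $\{h = 0\} \cong \Af^3$ by the second equation with $w = h_0$, which has degree at most one in~$a_0$. So this hyperplane section is either $\kk$-rational or covered by lines.

The linear part of $h$ vanishes at the point $(1:0:0:0)$ of the twisted cubic $\{n_j = 0\}$, which corresponds to our choice. A plane contains at most three points of the cubic, so varying the choice gives infinitely many hyperplane sections. By Corollary~\ref{corollary:lines}, all but finitely many of them are $\kk$-rational.
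\end{proof}

\begin{proposition}
\label{proposition:10}
If $g = 10$ and $X(\kk) \ne \varnothing$, then $X$ is separably $\kk$-unirational. If also $\rF_2(X)(\kk) \ne \varnothing$, then $X$ is $\kk$-rational.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:dense} we may take $x$ in any dense open subset. By Corollary~\ref{corollary:lines} we may assume that it lies on no line, so that $\xi'$ and $\xi''$ are independent. For $p \ne 3$ the first claim follows from Lemma~\ref{lemma:independent}.

Let $p = 3$. The planes meeting the twisted cubic~\eqref{eq:directions} in a triple point form the pencil spanned by $m_0$ and~$m_3$. So the subspace $\{z = m_0 = m_3 = 0\} \subset T_x\Sigma$ is $P$-invariant, and it defines a homogeneous subbundle $\cD \subset T_\Sigma$ of rank~2. The coordinates $m_1$ and $m_2$ are the minors formed by the column $e_0$ and one of the last two columns. Since $e_0$ has weight zero, $\cD$ has the same torus weights as $\cU^\vee$, hence the same Chern classes.

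The equalities $\xi_1 = \xi_2 = 0$ mean that $\cD_x \subset T_xX$. If this held at all points of $X$, then $T_X/\cD$ would be a line bundle with $\rc_1 = 0$. This would give $\rc_2(T_X) = \rc_2(\cU)$. But by Riemann--Roch $\rc_2(T_X) \cdot H = 24$, whereas $\rc_2(\cU) \cdot H = 6$. So Lemma~\ref{lemma:independent} gives separable unirationality for general~$x$.

Now let $C \subset X$ be a conic over $\kk$, possibly degenerate, and choose $x \notin C$ on no line. The intersection $C_F \cap X_\theta$ contains a closed point of degree at most~2. By Lemma~\ref{lemma:pencil} the map $\rho$ is defined at this point and sends it to~$\bar S$. By Lemma~\ref{lemma:norm} the surface $S$ is rational over $\kk(\theta)$, so $X$ is $\kk$-rational.
\end{proof}

\section{Obstructions to rationality}
\label{section:obstructions}

In this section $\kk$ may be finite or infinite, and $g \in \{9,10\}$. We put
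\[
(d,d') = (3,2) \quad \text{if $g = 9$}, \qquad (d,d') = (2,3) \quad \text{if $g = 10$}.
\]
We fix a prime $\ell \ge 3$ different from $p$, and a lift $\cX$ over $R$ as in~\S\ref{subsection:prime}.

\subsection{Intermediate Jacobians}

Let $Y$ be a smooth projective geometrically rational threefold over a field. By~\cite[Theorem~3.1]{BW23} there is a smooth group scheme $\mathbf{CH}^2_Y$ whose group of geometric points is $\CH^2(\bar Y)$. A cycle defined over an extension of the ground field gives a point over that extension. The identity component $\Jac(Y)$ is a principally polarized abelian variety whose geometric points are the algebraically trivial classes. Families of cycles over smooth varieties induce morphisms to~$\mathbf{CH}^2_Y$.

Bloch's map~\cite{Bl} identifies the rational Tate module of $\Jac(Y)$ with $H^3(\bar Y,\QQ_\ell(2))$. Under it the Weil pairing corresponds to the cup product, up to a universal sign~\cite[\S2]{BW20}. Bloch's map commutes with correspondences and with specialization~\cite[\S3]{Bl}. Note that an isogeny of principally polarized abelian varieties preserving the $\ell$-adic Weil pairings preserves the polarizations. So it has degree one; in particular, it has no inseparable part.

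We use the following two results.

\begin{theorem}[{\cite[Theorems~3.1 and~3.11]{BW23}}]
\label{theorem:bw}
Let $Y$ be a smooth projective $\kk$-rational threefold. Assume that $\Jac(Y) \cong \Pic^0(\Gamma)$ as principally polarized abelian varieties, where $\Gamma$ is a smooth projective geometrically connected curve of genus at least~$2$. Then every geometrically connected component of $\mathbf{CH}^2_Y$ is isomorphic, as a torsor, to $\Pic^m(\Gamma)$ for some~$m$.
\end{theorem}

On $X_{\bar K}$ the algebraic equivalence class of a 1-cycle is determined by its degree. Let $\Jac_e(X_K)$ be the torsor of classes of degree~$e$.

\begin{theorem}[{\cite[\S\S7.3, 7.4, 9.1, 9.2]{KP}}]
\label{theorem:kp}
The Abel--Jacobi map $\rF_d(X_K) \to \Jac_d(X_K)$ is an isomorphism. There is a smooth projective curve $\Gamma_K$ over $K$, of genus $3$ if $g = 9$ and of genus $2$ if $g = 10$, such that $\Jac(X_K) \cong \Pic^0(\Gamma_K)$ as principally polarized abelian varieties and $\Jac_{d'}(X_K) \cong \Pic^1(\Gamma_K)$ as torsors.
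\end{theorem}

By Theorem~\ref{theorem:line} the threefold $X$ is geometrically rational, so $\Jac(X)$ is defined.

\begin{lemma}
\label{lemma:indecomposable}
The principally polarized abelian variety $\Jac(X_\bkk)$ is indecomposable.
\end{lemma}

\begin{proof}
In the notation of Theorem~\ref{theorem:line}, the blowup formula gives $\Jac(Y) \cong \Jac(X_\bkk)$ and $\Jac(Y^+) \cong \Pic^0(\Gamma_0)$. Let $Y^\circ$ be the common open subset of $Y$ and~$Y^+$. Its complements have dimension at most one. So both $H^3(Y,\QQ_\ell)$ and $H^3(Y^+,\QQ_\ell)$ are identified with the image of $H^3_c(Y^\circ,\QQ_\ell) \to H^3(Y^\circ,\QQ_\ell)$. The resulting isomorphism preserves cup products and is induced by the graph of the flop. Hence this graph induces a polarized isomorphism $\Jac(Y) \cong \Jac(Y^+)$.
\end{proof}

\subsection{Specialization of torsors}

Let $\spe \colon \CH^2(X_{\bar K}) \to \CH^2(X_\bkk)$ be the specialization map~\cite[\S20.3]{Ful}.

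\begin{proposition}
\label{proposition:specialization}
The variety $\Jac(X_K)$ extends to a principally polarized abelian scheme $\cA$ over~$R$. There is a polarized isomorphism $\psi \colon \cA_\kk \to \Jac(X)$ such that $\psi \circ \red = \spe$ on $\cA(\bar K)$, where $\red \colon \cA(\bar K) \to \cA(\bkk)$ is the reduction map.
\end{proposition}

\begin{proof}
By smooth proper base change the Tate module of $\Jac(X_K)$ is unramified. So the first claim is the criterion of N\'eron--Ogg--Shafarevich~\cite[\S7.4]{BLR}.

Choose a point $[C_0]$ of $\rF_d(X_K)$ over a finite extension $K'$ of~$K$. By Theorem~\ref{theorem:kp} it identifies $\rF_d(X_{K'})$ with~$\cA_{K'}$. Subtracting the constant family $C_0$ from the universal curve, we obtain a cycle $Z$ on $\cA_{K'} \times X_{K'}$ whose fiber over each $a \in \cA(\bar K)$ has class~$a$. The specialization of $Z$ induces a morphism $\psi \colon \cA_\bkk \to (\mathbf{CH}^2_X)_\bkk$. Specialization commutes with restriction to sections, so $\psi \circ \red = \spe$.

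In particular $\psi(0) = 0$, so $\psi$ is a homomorphism to $\Jac(X)_\bkk$. Like any homomorphism of abelian varieties, it is defined over~$\ks$. The maps $\red$ and $\spe$ are Galois-equivariant and $\red$ is surjective, so $\psi$ is defined over~$\kk$. On Tate modules $\psi$ is the base change isomorphism $H^3(X_{\bar K},\QQ_\ell(2)) \cong H^3(X_\bkk,\QQ_\ell(2))$, which preserves cup products. Hence $\psi$ is a polarized isomorphism.
\end{proof}

Let $K^\nr$ be the maximal unramified extension of $K$, let $R^\nr$ be its ring of integers, and put $G = \operatorname{Gal}(K^\nr/K) = \operatorname{Gal}(\ks/\kk)$.

\begin{lemma}
\label{lemma:curve}
The curve $\Gamma_K$ has a smooth projective model $\Gamma_R$ over~$R$.
\end{lemma}

\begin{proof}
Over a finite extension of $K$ the curve has a stable model. The Jacobian of its geometric special fiber is $\cA_\bkk$, so this fiber is of compact type. By Proposition~\ref{proposition:specialization} and Lemma~\ref{lemma:indecomposable} it has only one component of positive genus. Being stable, it is smooth.

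The $\ell$-torsion of $\cA$ is \'etale over $R$, so $\Gamma_K$ gives a $K^\nr$-point of the fine moduli scheme of smooth curves with level $\ell$ structure. This point extends over a valuation ring dominating $R^\nr$, hence over~$R^\nr$. The resulting smooth model is unique and canonically polarized, so it descends to~$R$.
\end{proof}

Let $\Gamma$ be the special fiber of~$\Gamma_R$. We have polarized isomorphisms $\Pic^0(\Gamma_R/R) \cong \cA$ and $\Pic^0(\Gamma) \cong \Jac(X)$.

\begin{proposition}
\label{proposition:torsor}
The scheme $\mathbf{CH}^2_X$ has a geometrically connected component whose class $t \in H^1(\kk,\Jac(X))$ has the following properties:
\begin{enumerate}
\item $d't = [\Pic^1(\Gamma)]$;
\item if $dt = 0$, then $\rF_d(X_K)(K) \ne \varnothing$ and $\rF_d(X)(\kk) \ne \varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $R$-scheme of morphisms $\PP^1 \to \cX$ is smooth at the points corresponding to free curves. By Corollary~\ref{corollary:coprime} and Hensel's lemma, $X_{K^\nr}$ therefore carries a 1-cycle $z$ of degree one. The cocycle $\sigma \mapsto \sigma z - z$ takes values in $\cA(K^\nr) = \cA(R^\nr)$. Let $t_R \in H^1(G,\cA(R^\nr))$ be its class. Consider the maps
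\[
H^1(K,\Jac(X_K)) \longleftarrow H^1(G,\cA(R^\nr)) \longrightarrow H^1(\kk,\Jac(X)).
\]
The left one is inflation, so it is injective. The right one is injective by Hensel's lemma, because $\cA$-torsors are smooth over~$R$.

The image of $t_R$ on the left is $[\Jac_1(X_K)]$. By Proposition~\ref{proposition:specialization} its image $t$ on the right is the class of the component containing the $\ks$-point $\spe(z)$. Theorem~\ref{theorem:kp} and injectivity on the left give $d't_R = [\Pic^1(\Gamma_R/R)]$, which implies~(i).

If $dt = 0$, then $dt_R = 0$. So $\rF_d(X_K) \cong \Jac_d(X_K)$ has a $K$-point. It specializes to a $\kk$-point of $\rF_d(X)$, since the relative Hilbert scheme is proper.
\end{proof}

\begin{corollary}
\label{corollary:necessary}
If $X$ is $\kk$-rational, then $\rF_d(X)(\kk) \ne \varnothing$.
\end{corollary}

\begin{proof}
We finish as in~\cite[\S7.3]{KP}. Put $\pi = [\Pic^1(\Gamma)]$. This class is killed by $2g(\Gamma)-2$, and $t = m\pi$ for some $m$ by Theorem~\ref{theorem:bw}. If $g = 10$, then $2\pi = 0$, so $2t = 0$. If $g = 9$, then $4\pi = 0$, and $(2m-1)\pi = 0$ by Proposition~\ref{proposition:torsor}(i). So $\pi = 0$ and $t = 0$. In both cases Proposition~\ref{proposition:torsor}(ii) applies.
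\end{proof}

\section{Finite fields and proof of the main theorem}
\label{section:finite}

The passage from ruledness to rationality in the next proof is inspired by the argument of de Fernex and Fusi over algebraically closed fields~\cite{dFF}.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:finite}}]
A Fano variety over a finite field has a rational point~\cite{Esn}. For $V_4$ the scheme $\rF_1(X)$ is a torsor over an abelian surface~\cite[\S4]{BW23}, so it has a $\kk$-point by Lang's theorem. Thus Proposition~\ref{proposition:index} settles the types $\PP^3$, $Q^3$, and~$V_4$.

For the other five types, lift $X$ to $\cX$ over $R$ as in~\S\ref{subsection:prime}. By Hensel's lemma $X_K(K) \ne \varnothing$. If $g \in \{9,10\}$, then $t = 0$ by Lang's theorem, so $\rF_d(X_K)(K) \ne \varnothing$ by Proposition~\ref{proposition:torsor}. In all five cases $X_K$ is $K$-rational by~\cite[Theorem~1.1]{KP}.

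By Matsusaka's theorem~\cite[Theorem~IV.1.6]{Kol96}, the special fiber of a smooth projective family whose generic fiber is ruled over $K$ is ruled over~$\kk$. So $X$ is birational over $\kk$ to $S \times \PP^1$, where $S$ is a smooth projective geometrically connected surface. The threefold $X_\bkk$ is rational by Propositions~\ref{proposition:index}, \ref{proposition:7}, \ref{proposition:12}, and Theorem~\ref{theorem:line}. Hence $S_\bkk$ is separably unirational, and therefore rational by Castelnuovo's criterion.

The first Galois cohomology of the geometric Picard group is a stable birational invariant~\cite[Proposition~2.A.1]{CTS}. So for every finite extension $\kk'/\kk$ we have
\[
H^1(\kk',\Pic(S_\bkk)) \cong H^1(\kk',\Pic(X_\bkk)) = H^1(\kk',\ZZ) = 0.
\]
By~\cite[Th\'eor\`eme~1.3]{CT}, a smooth projective geometrically rational surface over a finite field with this property is rational. Thus $S$ and $X$ are $\kk$-rational.
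\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
By~\cite[Theorem~1.1]{KP} we may assume that the characteristic is positive. The types $\PP^3$, $Q^3$, $V_4$, and $V_5$ are covered by Proposition~\ref{proposition:index} and Theorem~\ref{theorem:finite}. Let $X$ be prime.

A $\kk$-point is necessary for unirationality by Nishimura's lemma. The conditions on Hilbert schemes are necessary for rationality by Corollary~\ref{corollary:necessary}. If $\kk$ is finite, sufficiency follows from Theorem~\ref{theorem:finite}. If $\kk$ is infinite, it follows from Proposition~\ref{proposition:7} for $X_{12}$, Proposition~\ref{proposition:12} for $X_{22}$, Propositions~\ref{proposition:9-unirational} and~\ref{proposition:9-rational} for $X_{16}$, and Proposition~\ref{proposition:10} for~$X_{18}$.
\end{proof}

\end{document}
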